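\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath,natbib,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\rsp}{\mathsf{RSP}}
\newcommand{\rscp}{\mathsf{RSCP}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\rh}{\widehat r_\alpha}

\title{\large An Elementary Proof of Multiply Robust Coverage\\ with Coarsened Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When calibration outcomes are missing, a prediction set can be calibrated with an influence function in place of the unobserved coverage indicator. Paul, Kuchibhotla and Tchetgen Tchetgen proved general coverage guarantees for two procedures of this kind. We give short, self-contained proofs of both.

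$(i)$ For Robust Split Prediction ($\rsp$), the original proof uses entropy bounds, localized maximal inequalities and peeling. We replace all of these by a telescoping identity for products and Jensen's inequality. The resulting bound is stronger and has explicit constants: in the absence of nuisance error, the slack improves from $n^{-3/4}\log n$ to $n^{-3/4}\sqrt{\log n}$. $(ii)$ For Robust Split Conformal Prediction ($\rscp$), both sides of the guarantee follow from one leave-one-out inequality. We also treat the case in which the calibration equation has no finite root.
\end{abstract}

\section{Introduction and Motivation}

A prediction set of nominal level $1-\alpha\in(0,1)$ should contain a future outcome $Y_{n+1}$ with probability close to $1-\alpha$. For a set of the form $\{y:y\le\rh\}$, with $\rh$ computed from $n$ calibration units, the quantity to control is the coverage slack
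\[
\bigl|\Pbb(Y_{n+1}\le\rh)-(1-\alpha)\bigr|.
\]
With complete data, one takes $\rh$ to be an order statistic and argues by exchangeability \citep{vovk}. With coarsened data, the indicator $\1\{Y\le\theta\}$ is not always observed. Semiparametric theory supplies an observable substitute with nearly the same mean, but the substitute need not be monotone in $\theta$.

\citet{pkt}, henceforth PKT, respond with two procedures. The first, $\rsp$, stops when the sample mean of the substitute first reaches $1-\alpha$. The second, $\rscp$, makes the substitute monotone and then applies conformal risk control. Their general guarantees are Theorems~3 and~4 of PKT, in the numbering of the revised version.

The guarantee for $\rsp$ is the difficult one, because its remainder is of smaller order than $n^{-1/2}$. PKT first show that the estimating functions form a VC-type class. They then apply a localized maximal inequality on each of $O(\log n)$ dyadic shells, sum over the shells to bound a ratio-type empirical process, and locate the threshold with a second, global maximal inequality.

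Our proof rests on one observation. Consider a product of $n$ independent nonnegative processes in $\theta$, each with mean at most one. Its expected total variation is at most the sum of those of its factors, as one sees by changing one factor at a time. A path cannot exceed its initial value plus its total variation, so the expected supremum of the product is $O(n)$. Taking exponential factors and then a logarithm gives all the uniform control that the theorem needs.

\subsection{Notation}

The observed data $O_1,\ldots,O_{n+1}$ are i.i.d.\ copies of $O$, a coarsened version of the full data $(X,Z,Y)$. The first $n$ units are used for calibration and the last is the test unit. Nuisance functions are fitted on independent training data, on which we condition throughout. We write $Ph=\E[h(O)]$ and $P_nh=n^{-1}\sum_{i=1}^nh(O_i)$. When $h$ is indexed by a random threshold, $P$ integrates over $O$ with that threshold held fixed. The variation of a path always means its total variation in $\theta\in\mathbb R$.

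\subsection{Related literature}

Calibration by an efficient influence function was developed under covariate shift by \citet{yang}, with an $O(n^{-1/2})$ remainder. The faster rate and the general framework are due to PKT, and we know of no other proof of their bound for $\rsp$. We keep their device of centering the estimating function at the true quantile. The control of overshoot at a first crossing is the jump lemma of \citet{crc}, which we reprove. For general non-monotone losses, \citet{angelopoulos} and \citet{aldirawi} obtain excess risk of order $n^{-1/2}$ up to logarithms, with sharper bounds under additional structure.

The ingredients of our argument have precedents. The telescoping identity is the usual proof that the total variation distance is subadditive over product measures \citep{hw}. Bounding a supremum over a scalar parameter through upcrossings or variation is familiar from \citet{davies}. Subtracting a quadratic term in order to localize is the offset idea of \citet{liang}. Closest in spirit, \citet{gm} exponentiate losses and bound excess risk by the logarithm of the resulting integral of \citet{shtarkov}. They control that integral with Talagrand's inequality and entropy estimates. Here the analogous quantity is bounded directly by the variation of the paths.

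\subsection{Contributions and Organization}

\begin{enumerate}
\item We prove a strengthening of Theorem~3 of PKT in about a page, without quoting any empirical process or concentration result (Theorem~\ref{thm:rsp}). This is the main contribution.
\item We prove Theorem~4 of PKT in a few lines (Theorem~\ref{thm:rscp}). The gain here is more modest: the proof streamlines the argument of \citet{crc}, using the leave-one-out viewpoint of \citet{angelopoulos}.
\item The proofs in PKT take the thresholds to be real numbers. We show that their statements need such a convention, and we give versions that dispense with it (Proposition~\ref{prop:infinite}).
\end{enumerate}

\paragraph{Organization.}
Section~\ref{sec:classical} illustrates the result when only the outcome can be missing. Section~\ref{sec:general} states the general guarantees and Section~\ref{sec:discussion} discusses their scope. All proofs are in the supplement; the main one is Section~\ref{app:rsp}.

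\section{Motivating example: Classical missing data problem}
\label{sec:classical}

Suppose that $X$ is always observed, while a score $R=R(X,Y)$ is observed when $C=\infty$ and missing when $C=0$. Assume $R\perp C\mid X$ and $p_0=\Pbb(C=0)>0$. The nuisance functions are
\[
\pi^*(x)=\frac{\Pbb(C=0\mid X=x)}{\Pbb(C=\infty\mid X=x)},
\qquad m^*(\theta,x)=\Pbb(R\le\theta\mid X=x).
\]
Given estimates $\widehat\pi$ and $\widehat m$, \citet{yang} use the threshold $\rh=\inf\{\theta:P_n\psi_\theta\ge0\}$, where
\[
\psi_\theta(O)=\1\{C=\infty\}\widehat\pi(X)\bigl[\1\{R\le\theta\}-\widehat m(\theta,X)\bigr]
+\1\{C=0\}\bigl[\widehat m(\theta,X)-(1-\alpha)\bigr].
\]
Put $a_\pi=\|\widehat\pi-\pi^*\|_2$ and $a_m=\sup_\theta\|\widehat m(\theta,\cdot)-m^*(\theta,\cdot)\|_2$.

\begin{theorem}
\label{thm:classical}
Suppose that $R$ is continuously distributed, that each $\widehat m(\cdot,x)$ is a continuous distribution function, and that $0\le\widehat\pi\le\overline\pi$ and $\widehat\pi^2\le\kappa\pi^*$ for constants $\overline\pi\ge1$ and $\kappa>0$. Then, for a constant $\mathcal C$ depending only on $\overline\pi$ and $\kappa$,
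\[
\bigl|\Pbb(R_{n+1}\le\rh\mid C_{n+1}=0)-(1-\alpha)\bigr|
\le\frac{a_\pi a_m}{p_0}
+\frac{\mathcal C\sqrt{\log(en)}}{p_0}
\left\{\frac1{n^{3/4}}+\frac{\sqrt{a_\pi a_m}+a_m}{n^{1/2}}\right\}.
\]
\end{theorem}

The proof, in Section~\ref{app:classical}, only checks the assumptions of the general theorem. The bound sharpens that of Theorem~1 of PKT. The condition $\widehat\pi^2\le\kappa\pi^*$ is not listed in that theorem, but it is used in the second-moment calculation of its proof. It holds whenever $\pi^*$ is bounded away from zero.

\section{Conformal prediction under general missingness patterns}
\label{sec:general}

Let $F(\theta)=\Pbb(Y\le\theta)$ and $r_\alpha=\inf\{\theta:F(\theta)\ge1-\alpha\}$. Let $f(O,\theta,\eta)$ be an estimating function with true nuisance value $\eta^*$ and fitted value $\widehat\eta$, and write
\[
f_\theta(O)=f(O,\theta,\widehat\eta),\qquad g_\theta=f_\theta-f_{r_\alpha}.
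\]
The $\rsp$ threshold is
\begin{equation}
\label{eq:rsp}
\rh=\inf\{\theta\in\mathbb R:P_nf_\theta\ge1-\alpha\}.
\end{equation}
The assumptions below are those of PKT, numbered as there, except that we need them only at the fitted nuisance functions. As in PKT, thresholds are understood to be real-valued in Theorems~\ref{thm:rsp} and~\ref{thm:rscp}. Proposition~\ref{prop:infinite} removes this convention.

\begin{assumption}[Identification]
\label{as:id}
$F(r_\alpha)=1-\alpha$, and $Pf(O,\theta,\eta^*)=F(\theta)$ for all $\theta$.
\end{assumption}

\begin{assumption}[Nuisance error]
\label{as:bias}
$|Pf_\theta-Pf(O,\theta,\eta^*)|\le d$ for all $\theta$.
\end{assumption}

\begin{assumption}[Bounded variation]
\label{as:bv}
There are constants $B,V>0$ such that, almost surely, the path $\theta\mapsto f_\theta(O)$ is right-continuous, is bounded in absolute value by $B$, and has variation at most $V$. Each fixed $\theta$ is almost surely a continuity point of the path.
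\end{assumption}

\begin{assumption}[Second moment]
\label{as:var}
There are $K>0$ and $d'\ge0$ such that $Pg_\theta^2\le K|Pg_\theta|+d'$ for all $\theta$.
\end{assumption}

In applications $d$ is a product, or a sum of products, of nuisance errors. This is the source of multiple robustness.

\begin{theorem}[Coverage guarantee for $\rsp$]
\label{thm:rsp}
Suppose Assumptions~\ref{as:id}--\ref{as:var} hold. Put $L=\log(62n)$ and $s=K(3d+V/n+B/\sqrt n)+d'$. Then the threshold \eqref{eq:rsp} satisfies
\begin{align}
\bigl|\Pbb(Y_{n+1}\le\rh)-(1-\alpha)\bigr|
&\le d+4\sqrt{\frac{sL}{n}}+\frac{(3V+4K)L}{n}
\label{eq:explicit}\\
&\le d+\mathfrak C\sqrt{\frac{\log(en)}{n}}\Bigl(\sqrt d+\sqrt{d'}+n^{-1/4}\Bigr),
\label{eq:simple}
\end{align}
where $\mathfrak C$ depends only on $B$, $V$ and $K$.
\end{theorem}

\begin{remark}[Comparison with the original bound]
The slack in Theorem~3 of PKT is $d+\mathfrak C\log(en)(\sqrt d+n^{-1/4})(n^{-1/2}+n^{-1/4}\sqrt{d'})$. Multiplying out, it equals
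\[
d+\mathfrak C\,\frac{\log(en)}{\sqrt n}\Bigl(\sqrt d+\sqrt{d'}+n^{-1/4}\Bigr)
+\mathfrak C\log(en)\frac{\sqrt{dd'}}{n^{1/4}}.
\]
Thus \eqref{eq:simple} implies that theorem. It also replaces the logarithm by its square root and removes the last term.
\end{remark}

\begin{remark}[Other scores and target populations]
\label{rem:target}
The proofs use only that $F$ is a distribution function and that the coverage equals $\E F(\rh)$. They therefore apply unchanged to a fixed real-valued score, and to coverage conditional on the coarsening pattern of the test unit.
\end{remark}

We turn to $\rscp$. Let $\widehat f_\theta$ be the estimating function with its threshold-dependent nuisance functions frozen at a preliminary threshold computed from the training data. With $\phi_\theta=\widehat f_\theta-(1-\alpha)$, the $\rscp$ threshold is
\begin{equation}
\label{eq:rscp}
\rh=\inf\Bigl\{\theta\in\mathbb R:\sum_{i=1}^n\phi_\theta(O_i)+\inf_o\phi_\theta(o)\ge0\Bigr\}.
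\end{equation}

\begin{assumption}[Nuisance and freezing errors]
\label{as:frozen}
$|P\widehat f_\theta-Pf(O,\theta,\eta^*)|\le d_{\rscp}+\Delta_{\mathrm{init}}$ for all $\theta$.
\end{assumption}

\begin{assumption}[Monotonicity]
\label{as:mono}
Every path $\theta\mapsto\widehat f_\theta(o)$ is non-decreasing and right-continuous.
\end{assumption}

\begin{assumption}[Range and jumps]
\label{as:range}
For all $\theta$, $\sup_o\widehat f_\theta(o)-\inf_o\widehat f_\theta(o)\le B_{\rscp}$. No jump of a path exceeds $J_{\rscp}$, and two independent paths almost surely never jump together.
\end{assumption}

\begin{theorem}[Coverage guarantee for $\rscp$]
\label{thm:rscp}
Under Assumptions~\ref{as:id} and~\ref{as:frozen}--\ref{as:range}, the threshold \eqref{eq:rscp} satisfies
\[
-d_{\rscp}-\Delta_{\mathrm{init}}
\le\Pbb(Y_{n+1}\le\rh)-(1-\alpha)
\le d_{\rscp}+\Delta_{\mathrm{init}}+\frac{B_{\rscp}+J_{\rscp}}{n+1}.
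\]
\end{theorem}

The infima in \eqref{eq:rsp} and \eqref{eq:rscp} can equal $\pm\infty$, with $\inf\varnothing=\infty$. To cover this case, define $f_{\pm\infty}$, $\phi_{\pm\infty}$ and $F(\pm\infty)$ as limits, and write $x^\pm=\max(\pm x,0)$.

\begin{prop}[Infinite thresholds]
\label{prop:infinite}
Allow the thresholds to take the values $\pm\infty$.
\begin{enumerate}
\item[(a)] Under Assumptions~\ref{as:id}--\ref{as:var}, the bound \eqref{eq:simple} holds with $B^2/\{2\alpha(1-\alpha)n\}$ added. If $f_{-\infty}\le1-\alpha\le f_\infty$ almost surely, Theorem~\ref{thm:rsp} holds unchanged.
\item[(b)] Theorem~\ref{thm:rscp} holds with $\E(P_{n+1}\phi_\infty)^-$ subtracted from the lower bound and $\E(P_{n+1}\phi_{-\infty})^+$ added to the upper bound. Both terms vanish if $\phi_{-\infty}\le0\le\phi_\infty$ almost surely.
\item[(c)] Some correction is necessary. There is a model satisfying Assumptions~\ref{as:id}--\ref{as:range}, with absolute constants and no nuisance or freezing error, in which at $\alpha=1/n$ both procedures undercover by at least a constant multiple of $n^{-1/2}$ for large $n$.
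\end{enumerate}
\end{prop}

For fixed $\alpha$, the extra term in (a) is absorbed by \eqref{eq:simple}. So the $\rsp$ guarantee holds with no convention on the threshold if $\mathfrak C$ may depend on $\alpha$, and by (c) this dependence cannot be avoided.

\section{Discussion}
\label{sec:discussion}

The three regularity conditions for $\rsp$ have separate roles. Bounded variation gives uniformity in the threshold, the absence of fixed jumps limits the overshoot, and the second-moment condition closes a linear inequality for the remainder. The results apply to monotone and non-monotone missingness whenever the assumptions hold. We have not revisited their verification in those models, nor the bounds of PKT on $\Delta_{\mathrm{init}}$. The telescoping argument uses the ordering of the real line, and it would be useful to find an equally direct treatment of vector-valued thresholds.

\newpage
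\appendix
\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{E.\arabic{equation}}
\begin{center}
\Large\bf Supplement to ``An Elementary Proof of Multiply Robust Coverage with Coarsened Data''
\end{center}

Throughout the supplement, $c=1-\alpha$. Since the test unit is independent of $\rh$, the coverage equals $\E F(\rh)$.

\section{Proof of Theorem~\ref{thm:rsp}}
\label{app:rsp}

\begin{lemma}
\label{lem:product}
Let $\xi_\theta(O)\ge0$ have right-continuous paths of variation at most $A$, with $P\xi_\theta\le1$ for all $\theta$. Then $M_\theta=\prod_{i=1}^n\xi_\theta(O_i)$ satisfies $\E\sup_\theta M_\theta\le1+nA$.
\end{lemma}

\begin{proof}
Changing one factor at a time,
\[
M_t-M_u=\sum_{i=1}^n\{\xi_t(O_i)-\xi_u(O_i)\}\prod_{j<i}\xi_t(O_j)\prod_{j>i}\xi_u(O_j).
\]
By independence, $\E|M_t-M_u|\le nP|\xi_t-\xi_u|$. Hence, for $\theta_0<\cdots<\theta_m$,
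\[
\E\max_kM_{\theta_k}\le\E M_{\theta_0}+\sum_{k=1}^m\E|M_{\theta_k}-M_{\theta_{k-1}}|\le1+nA.
\]
Let the finite set of points increase to $\mathbb Q$, and use monotone convergence and right-continuity.
\end{proof}

\begin{lemma}
\label{lem:offset}
Under Assumption~\ref{as:bv}, for $0<\lambda\le1/V$,
\[
\E\sup_\theta\bigl\{|(P_n-P)g_\theta|-\lambda Pg_\theta^2\bigr\}\le\frac{L}{n\lambda}.
\]
\end{lemma}

\begin{proof}
Fix a sign and put $h_\theta=\pm\lambda g_\theta$. This path vanishes at $r_\alpha$ and has variation at most $1$, so $|h_\theta|\le1$. Define
\[
\xi_\theta=\exp\bigl(h_\theta-Ph_\theta-Ph_\theta^2\bigr).
\]
Since $e^x\le1+x+x^2$ for $|x|\le1$, we have $Pe^{h_\theta}\le\exp(Ph_\theta+Ph_\theta^2)$, that is, $P\xi_\theta\le1$. The exponent in $\xi_\theta$ is right-continuous, is at most $2$, and has variation at most $1+1+2$. So $\xi_\theta$ has variation at most $4e^2<30$.

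Let $G$ be the supremum in the statement. Adding the bounds of Lemma~\ref{lem:product} for the two signs gives $\E e^{n\lambda G}\le2(1+30n)\le e^L$. Jensen's inequality completes the proof.
\end{proof}

We now prove the theorem. Each path $\theta\mapsto f_\theta(O_i)$ has countably many jumps, and an independent path is almost surely continuous at all of them. Hence the jumps of $P_nf_\theta$ are at most $V/n$ in size, and at the first crossing $0\le P_nf_{\rh}-c\le V/n$. By Assumptions~\ref{as:id} and~\ref{as:bias}, the variable
\begin{equation}
\label{eq:W}
W=\{F(\rh)-Pf_{\rh}\}+\{P_nf_{\rh}-c\}
\end{equation}
therefore satisfies $\E|W|\le w:=d+V/n$. Rearranging,
\[
F(\rh)-c=W-(P_n-P)f_{r_\alpha}-(P_n-P)g_{\rh}.
\]
The middle term has mean zero and standard deviation at most $B/\sqrt n$. So, with $\rho=\E|(P_n-P)g_{\rh}|\le2V$,
\begin{equation}
\label{eq:two}
|\E F(\rh)-c|\le w+\rho,
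\qquad
\E|F(\rh)-c|\le w+\frac{B}{\sqrt n}+\rho.
\end{equation}

It remains to bound $\rho$. Since $|Pg_\theta|\le|F(\theta)-c|+2d$, Assumption~\ref{as:var} and the second inequality in \eqref{eq:two} give
\[
\E Pg_{\rh}^2\le K\rho+s,\qquad s=K(2d+w+B/\sqrt n)+d'.
\]
Lemma~\ref{lem:offset} then yields the linear inequality
\[
\rho\le\lambda(K\rho+s)+\frac{L}{n\lambda}.
\]
Choose $1/\lambda=V+2K+\sqrt{ns/L}$. Then $\lambda\le1/V$ and $\lambda K\le1/2$, so
\[
\rho\le2\lambda s+\frac{2L}{n\lambda}\le4\sqrt{\frac{sL}{n}}+\frac{2(V+2K)L}{n}.
\]
Substituting in the first inequality of \eqref{eq:two}, and using $L\ge1$, proves \eqref{eq:explicit}. Finally, \eqref{eq:simple} follows because $s$ is at most a constant multiple of $d+d'+n^{-1/2}$, while $L\le5\log(en)$ and $L\le5\sqrt n$. \qed

\section{Proof of Theorem~\ref{thm:rscp}}
\label{app:rscp}

Let $T(\theta)=\sum_{i=1}^{n+1}\phi_\theta(O_i)$, and let $r_i$ be the threshold \eqref{eq:rscp} computed from all units except the $i$th. The function defining $r_i$ lies between $T-B_{\rscp}$ and $T$. Hence $T<B_{\rscp}$ to the left of $r_i$ and, by monotonicity, $T\ge0$ to its right. As $T$ is right-continuous with jumps at most $J_{\rscp}$, we get $0\le T(r_i)\le B_{\rscp}+J_{\rscp}$ for every $i$. By monotonicity again,
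\begin{equation}
\label{eq:loo}
0\le T\bigl(\min_jr_j\bigr)\le\sum_{i=1}^{n+1}\phi_{r_i}(O_i)\le T\bigl(\max_jr_j\bigr)\le B_{\rscp}+J_{\rscp}.
\end{equation}
Each $r_i$ is independent of $O_i$ and distributed as $\rh$, so each summand has mean $\E P\phi_{\rh}$. By Assumptions~\ref{as:id} and~\ref{as:frozen}, this is within $d_{\rscp}+\Delta_{\mathrm{init}}$ of $\E F(\rh)-c$. Take expectations in \eqref{eq:loo} and divide by $n+1$. \qed

\section{Proof of Proposition~\ref{prop:infinite}}

By dominated convergence, the moment bounds in the assumptions extend to $\theta=\pm\infty$. So does the supremum in Lemma~\ref{lem:offset}.

\emph{(a)} Section~\ref{app:rsp} used finiteness of $\rh$ only to bound $\E|W|$, with $W$ as in \eqref{eq:W}. If $\rh=\infty$ then $P_nf_\infty\le c$, and if $\rh=-\infty$ then $P_nf_{-\infty}\ge c$. When $f_{-\infty}\le c\le f_\infty$ these are equalities, so $|W|\le d$ on both events and nothing changes.

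In general, put $z_\pm=(P_n-P)f_{\pm\infty}$. The same two inequalities, together with $(z_++2\alpha)^2\ge0$ and $(z_--2c)^2\ge0$, give
\[
-\frac{z_+^2}{4\alpha}\le\alpha+z_+=W\le d\quad\text{if }\rh=\infty,
\qquad
-d\le W=z_--c\le\frac{z_-^2}{4c}\quad\text{if }\rh=-\infty.
\]
Since $\E z_\pm^2\le B^2/n$, we obtain $\E|W|\le d+V/n+b$ with $b=B^2/(4\alpha cn)$. Replacing $w$ by $w+b$ increases \eqref{eq:explicit} by at most
\[
b+4\sqrt{KbL/n}\le2b+4KL/n.
\]
The last term is absorbed by \eqref{eq:simple}.

\emph{(b)} In Section~\ref{app:rscp}, $r_i=\infty$ implies $T(\infty)\le B_{\rscp}$, and $r_i=-\infty$ implies $T(-\infty)\ge0$. In every case, therefore,
\[
-T(\infty)^-\le T(r_i)\le B_{\rscp}+J_{\rscp}+T(-\infty)^+.
\]
Use these as the outer bounds in \eqref{eq:loo}.

\emph{(c)} Let $O=(X,Y)$, where $Y$ is uniform on $[0,1]$ and $X$ is an independent uniform sign. Take $f_\theta=\widehat f_\theta=\1\{Y\le\theta\}+X$. The assumptions hold with $B=2$, $V=K=J_{\rscp}=1$, $B_{\rscp}=3$ and all error terms zero.

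Let $\alpha=1/n$ and $S=\sum_{i=1}^nX_i$. Since $\inf_o\phi_\theta(o)\ge-2$, the inequalities in \eqref{eq:rsp} and \eqref{eq:rscp} both hold once $n+1-S$ of the outcomes are at most $\theta$. When $S\ge1$, both thresholds are thus at most the order statistic $Y_{(n+1-S)}$, whose conditional mean given $S$ is $1-S/(n+1)$. The miscoverage is therefore at least $\E S^+/(n+1)\sim(2\pi n)^{-1/2}$, whereas its nominal value is $1/n$. \qed

\section{Proof of Theorem~\ref{thm:classical}}
\label{app:classical}

Following Remark~\ref{rem:target}, take $F(\theta)=\Pbb(R\le\theta\mid C=0)$ and $f_\theta=c+\psi_\theta/p_0$. Then $F$ is continuous, Assumption~\ref{as:bv} holds with $B=V=2\overline\pi/p_0$, and $f_{-\infty}\le c\le f_\infty$. Write $q=\Pbb(C=\infty\mid X)$, so that $\Pbb(C=0\mid X)=q\pi^*$. Conditioning on $X$ gives
\[
p_0\{Pf_\theta-F(\theta)\}=\E\bigl[q(\widehat\pi-\pi^*)\{m^*(\theta,X)-\widehat m(\theta,X)\}\bigr].
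\]
By the Cauchy--Schwarz inequality, Assumptions~\ref{as:id} and~\ref{as:bias} hold with $d=a_\pi a_m/p_0$.

For the second moment, fix $\theta$ and let $I$, $\mu$ and $\widehat\mu$ be the increments from $r_\alpha$ to $\theta$ of $\1\{R\le\cdot\}$, $m^*(\cdot,X)$ and $\widehat m(\cdot,X)$. Then $\E[I\mid X]=\mu$, $\E[I^2\mid X]=|\mu|$ and $\|\widehat\mu-\mu\|_2\le2a_m$. Using $\widehat\pi^2\le\kappa\pi^*$ and $\widehat\mu^2\le2|\mu|+2(\widehat\mu-\mu)^2$,
\begin{align*}
p_0^2Pg_\theta^2
&\le\E\bigl[q\widehat\pi^2\{|\mu|+(\widehat\mu-\mu)^2\}+q\pi^*\widehat\mu^2\bigr]\\
&\le(\kappa+2)\E[q\pi^*|\mu|]+4(\overline\pi^2+2)a_m^2.
\end{align*}
As $\mu$ has constant sign, $\E[q\pi^*|\mu|]=p_0|F(\theta)-c|\le p_0|Pg_\theta|+2a_\pi a_m$. So Assumption~\ref{as:var} holds with
\[
K=\frac{\kappa+2}{p_0},\qquad
d'=\frac{2(\kappa+2)a_\pi a_m+4(\overline\pi^2+2)a_m^2}{p_0^2}.
\]
By Proposition~\ref{prop:infinite}(a), the bound \eqref{eq:explicit} applies. Here $p_0^2s$ is at most a constant multiple of $a_\pi a_m+a_m^2+n^{-1/2}$, and $p_0(3V+4K)$ is a constant, both constants depending only on $\overline\pi$ and $\kappa$. The theorem follows. \qed

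\end{document}
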